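\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The factorization method for two inclusions of opposite types\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the factorization method of electrical impedance tomography for a body in $\R^n$, $n\ge3$, which contains one inclusion that conducts better than the background and one that conducts worse. The validity of the method for such indefinite perturbations is a long-standing open problem. We prove the range identity and the Picard test, without modifying them, for any two balls with disjoint closures and for an explicit open class of pairs of shapes. The result holds for every bounded measurable contrast with a definite jump on each inclusion, including anisotropic and complex ones. It also holds for a perfect conductor together with a cavity. The proof rests on an interpolation inequality for harmonic functions, obtained by moving them along a flow of M\"obius transformations.
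\end{abstract}

\section{Introduction}

A current density $g$ applied to the surface of a body $\Omega$ produces a potential $u$ with
\begin{equation}\label{eq}
\nabla\cdot\gamma\nabla u=0\ \text{ in }\Omega,\qquad
\gamma\nabla u\cdot\nu=g\ \text{ on }\partial\Omega .
\end{equation}
The admittivity $\gamma=\sigma-i\omega\epsilon$ is formed from the conductivity $\sigma$, the permittivity $\epsilon$ and the frequency $\omega\ge0$. Throughout, $\nu$ is the exterior unit normal. We assume that $\gamma$ is the identity matrix $I$ outside an unknown set $D$, and we want to find $D$ from boundary measurements.

The factorization method of Kirsch \cite{K98}, carried over to this problem by Br\"uhl and Hanke \cite{B,BH}, decides whether a point belongs to $D$ by the convergence of a single series computed from the data. Its justification requires $\gamma-I$ to have one sign, in a suitable sense. A body with both a conductive and a resistive inclusion violates this requirement, and it has long been asked whether the test is still correct; see \cite{KG,S,H}. In this paper we answer the question affirmatively for a class of such pairs of inclusions.

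\subsection{Description of the problem}

Let $n\ge3$. Let $\Omega$, $D_+$, $D_-$ be bounded connected open subsets of $\R^n$ with smooth boundaries, and put $D=D_+\cup D_-$. We always assume the following:
\[
\left\{
\begin{array}{l}
\overline{D_+},\ \overline{D_-}\text{ are disjoint subsets of }\Omega,\text{ and }\Omega\setminus\overline D\text{ is connected};\\[2pt]
\sigma,\ \epsilon\text{ are real symmetric }n\times n\text{ matrices with entries in }L^\infty(\Omega);\\[2pt]
\sigma\text{ is uniformly positive definite, and }\gamma=I\text{ in }\Omega\setminus D.
\end{array}
\right.\tag{A}
\]

Let $L^2_\diamond$ be the space of functions in $L^2(\partial\Omega)$ with mean zero. The Neumann-to-Dirichlet map $\Lambda_\gamma$ sends $g\in L^2_\diamond$ to the trace of the solution $u\in H^1(\Omega)$ of \eqref{eq}, normalized so that this trace lies in $L^2_\diamond$. For $\gamma=I$ we denote the solution by $v_g$. The data enter through the compact self-adjoint operator
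\[
F=\re(\Lambda_I-\Lambda_\gamma),\qquad\text{where }\re B=\tfrac12(B+B^*).
\]
Let $(g_j)$ be an orthonormal basis of $L^2_\diamond$ with $Fg_j=\lambda_jg_j$.

Fix a unit vector $\xi\in\R^n$. For $z\in\Omega$ the dipole potential $P_z$ is defined by
\[
\Delta P_z=\xi\cdot\nabla\delta_z\ \text{ in }\Omega,\qquad
\partial_\nu P_z=0\ \text{ on }\partial\Omega,\qquad
\varphi_z:=P_z|_{\partial\Omega}\in L^2_\diamond .
\]
By Green's formula, $(g,\varphi_z)=\xi\cdot\nabla v_g(z)$. The test of the factorization method is
\begin{equation}\label{test}
z\in D\quad\Longleftrightarrow\quad
\mathcal I(z):=\sum_j\frac{|(\varphi_z,g_j)|^2}{|\lambda_j|}<\infty .
\end{equation}

\medskip\noindent{\bf Problem.}
Is \eqref{test} true when $D_+$ conducts better and $D_-$ conducts worse than the background?
\medskip

Grinberg and Kirsch \cite{GK}, for obstacle scattering, and Schmitt \cite{S}, for impedance tomography, treated inclusions of mixed type. They assume that disjoint regions containing the two types are known in advance, and they use these regions to modify the data operator. We know of no proof of \eqref{test} itself in the literature, even for two balls with constant conductivities.

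\subsection{The range identity and the Picard test}

We need one condition on the coefficient and one on the shapes.

\medskip\noindent{\bf Definition (Opposite jumps).}
We say that $\gamma$ has opposite jumps if, for some $c_0>0$,
\begin{equation}\label{jump}
\sigma\ge(1+c_0)I\ \text{ a.e. in }D_+,\qquad
\sigma+\omega^2\epsilon\sigma^{-1}\epsilon\le(1-c_0)I\ \text{ a.e. in }D_-.
\end{equation}
For $\omega=0$ this is the usual jump condition on each of the two inclusions.

\medskip\noindent{\bf Definition (Admissible pair).}
The pair $(D_+,D_-)$ is admissible if the following two conditions hold.

(G1) There are points $a\in D_+$ and $b\in D_-$ such that the vector field
\begin{equation}\label{X}
X(x)=|x-b|^2(x-a)-|x-a|^2(x-b)
\end{equation}
satisfies $X\cdot\nu>0$ on $\partial D_+$ and $X\cdot\nu<0$ on $\partial D_-$.

(G2) At least one of $D_\pm$, denoted by $D_*$, is strictly star-shaped: $(x-x_0)\cdot\nu>0$ on $\partial D_*$ for some $x_0\in D_*$.
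\medskip

Away from $a$ and $b$, the field $X$ is a positive multiple of $\nabla\log(|x-a|/|x-b|)$. Thus (G1) says that the circular arcs from $a$ to $b$ leave $D_+$ and enter $D_-$ transversally. Here are some examples.

(1) Any two balls with disjoint closures form an admissible pair, however close they are. Indeed, their boundaries are level sets of $|x-a|/|x-b|$, where $a,b$ are the two points that are inverse to each other in both spheres.

(2) Suppose that $(x-a)\cdot\nu\ge r>0$ and $|x-a|\le R$ on $\partial D_+$, and that the same holds on $\partial D_-$ with $b$ in place of $a$. By \eqref{X}, the pair is admissible if $|a-b|>R+R^2/r$. This covers any two strictly star-shaped bodies that are far enough apart.

(3) Admissibility is preserved by $C^1$-small perturbations of the boundaries.

\begin{theorem}\label{T1}
Let $(D_+,D_-)$ be admissible and let $\gamma$ have opposite jumps. Then there is $C>0$ such that
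\begin{equation}\label{main}
C^{-1}\int_D|\nabla v_g|^2dx\le(|F|g,g)\le C\int_D|\nabla v_g|^2dx\qquad\text{for all }g\in L^2_\diamond .
\end{equation}
\end{theorem}

By Douglas' lemma \cite{D}, \eqref{main} is equivalent to the range identity $\operatorname{Ran}|F|^{1/2}=\operatorname{Ran}G^*$, where $Gg=\nabla v_g|_D$. It gives the following answer to the Problem.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, no $\lambda_j$ vanishes and \eqref{test} holds for every $z\in\Omega$. Moreover,
\[
C^{-1}\dist(z,\partial D)^{-n}\le\mathcal I(z)\le C\dist(z,\partial D)^{-n}\qquad\text{for all }z\in D.
\]
\end{theorem}

No regularity or smallness of $\gamma-I$ is needed, and there are no exceptional contrasts. The points $a$, $b$, $x_0$ occur only in the proof. The test uses no information about the position or the type of the inclusions.

These theorems do not solve the Problem for all geometries. Our proof does not cover inadmissible pairs or more than two inclusions; see Remark 2.1.

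\subsection{A perfect conductor and a cavity}

The electrostatic counterpart of the mixed obstacle problem of \cite{GK} is
\[
\begin{gathered}
\Delta u=0\ \text{ in }\Omega\setminus\overline D,\qquad
\partial_\nu u=g\ \text{ on }\partial\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial D_-,\\
u\ \text{ is constant on }\partial D_+,\qquad\int_{\partial D_+}\partial_\nu u\,dS=0 .
\end{gathered}
\]
Let $\Lambda_\infty$ be its Neumann-to-Dirichlet map on $L^2_\diamond$.

\begin{theorem}\label{T3}
If $(D_+,D_-)$ is admissible, then the conclusions of Theorems \ref{T1} and \ref{T2} hold for $F=\Lambda_I-\Lambda_\infty$.
\end{theorem}

\subsection{Other related results}

For definite perturbations, the factorization method with anisotropic and complex coefficients is due to Kirsch \cite{K05}. Indefinite inclusions of general shape can be recovered by a different procedure, the monotonicity method, which tests operator inequalities for a family of trial sets. See Harrach and Ullrich \cite{HU}, and \cite{CDGH,GJZ} for extreme and complex coefficients. Those results concern the form $(Fg,g)$ and do not estimate $(|F|g,g)$.

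In our setting one still has $F=G^*TG$ with $T$ self-adjoint and invertible, but this alone does not give \eqref{main}. For example, if $G=\operatorname{diag}(1,\eta)$ on $\mathbb C^2$ with $\eta>0$ small, and $T$ interchanges the coordinates, then $|G^*TG|=\eta I$ while $G^*G=\operatorname{diag}(1,\eta^2)$. The same difficulty is familiar in the theory of indefinite forms \cite{GKMV}. It is known there, from the work of \'Curgus \cite{C} and of Auscher, McIntosh and Nahmod \cite{AMN}, that the remedy is to control the sign operator on an interpolation space. Our main step is to establish such control for harmonic functions (Section 2). Section 3 is a self-contained version of the abstract argument. The sign of $T$ on each inclusion comes from integral inequalities of Ikehata \cite{I}.

\section{An interpolation inequality}

Let
\[
\cH=\{\nabla h:\ h\in H^1(D),\ \Delta h=0\},
\]
a closed subspace of $L^2(D)^n$. Define $G:L^2_\diamond\to\cH$ by $Gg=\nabla v_g|_D$. Let $J$ be multiplication by $1$ on $D_+$ and by $-1$ on $D_-$. It is self-adjoint and unitary on $\cH$.

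The operator $G$ is injective by unique continuation. Given $\psi\in\cH$, let $p\in H^1(\Omega)$, with trace in $L^2_\diamond$, solve
\begin{equation}\label{p}
\int_\Omega\nabla\phi\cdot\overline{\nabla p}\,dx=\int_D\nabla\phi\cdot\overline\psi\,dx
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Then $G^*\psi=p|_{\partial\Omega}$ and $\|\nabla p\|_{L^2(\Omega)}\le\|\psi\|$. Moreover, $p$ is harmonic in $\Omega\setminus\overline D$ and $\partial_\nu p=0$ on $\partial\Omega$. If $G^*\psi=0$, then $p=0$ in $\Omega\setminus\overline D$, so $p|_D\in H^1_0(D)$. Writing $\psi=\nabla h$ and taking for $\phi$ an extension of $h$, we get $\psi=0$. Hence $G$ has dense range.

The theorems depend on the following inequality, which does not involve $\gamma$.

\begin{proposition}\label{key}
If $(D_+,D_-)$ is admissible, there are $C>0$ and $0<\theta<1$ such that, for all $g\in L^2_\diamond$ and $\psi\in\cH$,
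\begin{equation}\label{interp}
|(JGg,\psi)|\le C\bigl(\|Gg\|\,\|\psi\|\bigr)^{1-\theta}\bigl(\|g\|\,\|G^*\psi\|\bigr)^{\theta}.
\end{equation}
\end{proposition}

We prepare three lemmas. In this section $C$ and $c$ denote positive constants that depend only on the geometry.

Let $D_\pm^s$ be the set where the signed distance to $\partial D_\pm$, negative in $D_\pm$, is less than $s$. Put $D^s=D_+^s\cup D_-^s$, and $d(x)=\dist(x,\partial\Omega)$ for $x\in\Omega$. Fix $0<\rho_0<1$ so that the $3\rho_0$-neighbourhoods of $\partial D_+$, $\partial D_-$, $\partial\Omega$ are disjoint tubular neighbourhoods. We use three increasing families of sets:
\[
\begin{array}{lll}
\text{(a)}&V_s=D^s,&-\rho_0\le s\le2\rho_0;\\
\text{(b)}&V_s=\Omega\setminus\overline{D^{-s}},&-\rho_0\le s<0;\\
\text{(c)}&V_s=\{d<s\},&0\le s\le2\rho_0 .
\end{array}
\]
Let $\Gamma_s=\Omega\cap\partial V_s$, with $\Gamma_0=\partial\Omega$ in case (c). The first lemma is the monotonicity of Almgren's frequency (compare \cite{GL}) on these parallel surfaces.

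\begin{lemma}\label{freq}
Let $f$ be a vector-valued function, harmonic in each $V_s$ and smooth up to its boundary. In cases {\rm(b)} and {\rm(c)} assume that $\partial_\nu f=0$ on $\partial\Omega$. Put
\[
H(s)=\int_{\Gamma_s}|f|^2dS,\qquad E(s)=\int_{V_s}|\nabla f|^2dx,\qquad\mu=E/H,
\]
and assume $H>0$. Then
\begin{equation}\label{f1}
|H'-2\mu H|\le CH,\qquad E'\ge(2\mu-C)E,\qquad\mu(s)\le C\mu(s')\ \text{ for }s\le s'.
\end{equation}
In cases {\rm(a)} and {\rm(c)},
\begin{equation}\label{f2}
\mu(s)\le C\Bigl(1+\log^+\frac{H(2\rho_0)}{H(s)}\Bigr)\qquad\text{for }s\le\rho_0 .
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives $E=\re\int_{\Gamma_s}\partial_\nu f\cdot\overline f\,dS$. The mean curvature of $\Gamma_s$ is bounded, so the first inequality follows.

Let $Z$ be a fixed smooth vector field equal to the exterior normal of $V_s$ on every $\Gamma_s$. In case (b) take $Z=0$ near $\partial\Omega$. Rellich's identity gives
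\[
\Bigl|\int_{\partial V_s}\bigl\{(Z\cdot\nu)|\nabla f|^2-2\re\,(Z\cdot\nabla f)\cdot\overline{\partial_\nu f}\bigr\}dS\Bigr|\le CE .
\]
The contribution of $\Gamma_s$ is $E'-2\int_{\Gamma_s}|\partial_\nu f|^2dS$. The surface $\partial\Omega$ contributes only in case (c), where it gives $-\int_{\partial\Omega}|\nabla f|^2dS\le0$. By the Cauchy--Schwarz inequality, $E'\ge2E^2/H-CE$.

These two inequalities imply $\mu'\ge-C\mu$, which proves the third. Integrating $(\log H)'\ge c\mu(s)-C$ over $[s,2\rho_0]$, we obtain \eqref{f2}.
\end{proof}

We shall also use the standard estimate
\begin{equation}\label{collar}
\|v_g\|_{H^1(\{d<\rho\})}\le C\rho^{1/2}\|g\|,\qquad0<\rho\le\rho_0 .
\end{equation}
Indeed, for smooth $g$, Rellich's identity bounds $f=(v_g,\nabla v_g)$ in $L^2(\partial\Omega)$ by $C\|g\|$. The inequality $H'\ge-CH$ for the sets $\{d>-s\}$ then gives the same bound on each surface $\{d=s\}$, $0<s\le\rho_0$. The general case follows by density.

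In the next lemma it is essential that the exponents are linear in $\rho$ and that no power of $M$ is lost.

\begin{lemma}\label{three}
Let $M\ge1$, and assume that
\[
\|Gg\|\le1,\qquad\|g\|\le e^M,\qquad\|\psi\|\le1,\qquad\|G^*\psi\|\le e^{-M}.
\]
Put $\ell_\pm(u)=\int_{D_\pm}\nabla u\cdot\overline\psi\,dx$, and let $0<\rho\le\rho_0$.

{\rm(i)} $\|\nabla v_g\|_{L^2(D^\rho)}\le Ce^{CM\rho}$.

{\rm(ii)} If $2\rho\le\rho_0$ and $u$ is harmonic in $\{d>\rho/2\}$, then
\[
|\ell_+(u)+\ell_-(u)|\le Ce^{-M+CM\rho}\rho^{-1/2}\|\nabla u\|_{L^2(\{\rho<d<2\rho\})}.
\]

{\rm(iii)} If $u\in H^1(D^\rho_\pm)$ is harmonic, then $|\ell_\pm(u)|\le Ce^{-cM\rho}\|\nabla u\|_{L^2(D_\pm^\rho)}$.
\end{lemma}

\begin{proof}
(i) Apply case (a) of Lemma~\ref{freq} to $f=(\nabla v_g,1)$. Here $H\ge c$ and $H(2\rho_0)\le Ce^{2M}$, so $\mu\le CM$ on $[-\rho_0,\rho_0]$. Hence $H(s)\le e^{CM\rho}H(s-\rho)$ for $0\le s\le\rho$. Now integrate in $s$ and use $\int_{-\rho}^0H\,ds\le1+|D|$.

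(ii) Let $p$ be given by \eqref{p}, and apply case (c) to $f=(p,e^{-M})$. Now $H\ge ce^{-2M}$, $H(0)\le Ce^{-2M}$ and $H(2\rho_0)\le C$. Thus $\mu\le CM$ on $[0,\rho_0]$, and
\begin{equation}\label{small}
H(s)\le Ce^{-2M+CMs},\qquad E(s)\le CMH(s)\qquad(0\le s\le\rho_0).
\end{equation}
For $\rho<s<2\rho$, let $\phi$ equal $u$ in $\{d\ge s\}$ and be constant along the normals in $\{d\le s\}$. Insert $\phi$ in \eqref{p} and apply Green's formula in $\{d>s\}$. This gives
\[
|\ell_+(u)+\ell_-(u)|\le C\|\nabla u\|_{L^2(\Gamma_s)}\bigl(H(s)^{1/2}+(sE(s))^{1/2}\bigr).
\]
Use \eqref{small} and $(Ms)^{1/2}\le e^{Ms}$, and average over $s$.

(iii) We first show that
\begin{equation}\label{decay}
\|\nabla p\|_{L^2(\Omega\setminus D^\rho)}\le Ce^{-cM\rho}.
\end{equation}
By \eqref{small}, the $L^2$ norm of $p$ on a fixed thin collar of $\partial\Omega$ is at most $Ce^{-M/2}$. Also $\|p\|_{L^2(\Omega)}\le C$. The three-ball inequality for harmonic functions, applied along chains of balls in the connected set $\Omega\setminus\overline D$ (see \cite{ARRV}), gives $|p|\le Ce^{-c_1M}$ on $\partial D^{\rho_0}$ for some $c_1>0$.

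Apply case (b) to $f=p$. We may assume $H>0$, since otherwise $p=0$ outside $D$. We have $H(-\rho_0)\le Ce^{-2c_1M}$ and $E\le1$. Let $c_2>0$ be a small constant. If $\mu(-\rho)\le c_2M$, then $\mu\le Cc_2M$ on $[-\rho_0,-\rho]$, and hence
\[
E(-\rho)\le c_2MH(-\rho)\le CMe^{-2c_1M+Cc_2M}\le Ce^{-c_1M}.
\]
If $\mu(-\rho)>c_2M$, then $E'\ge(cM-C)E$ on $[-\rho,0)$, so $E(-\rho)\le Ce^{-cM\rho}$. In both cases \eqref{decay} holds.

The pairs $(\Omega,D^\rho)$ are uniformly bi-Lipschitz equivalent, so the following extensions have uniform bounds. Subtract from $u$ its mean on $D_\pm^\rho$, set it equal to zero on $D_\mp^\rho$, and extend it to $\tilde u\in H^1(\Omega)$ with $\|\nabla\tilde u\|_{L^2(\Omega)}\le C\|\nabla u\|_{L^2(D^\rho_\pm)}$. Extend $p|_{\Omega\setminus D^\rho}$ to $\tilde p\in H^1(\Omega)$ with $\|\nabla\tilde p\|_{L^2(\Omega)}\le C\|\nabla p\|_{L^2(\Omega\setminus D^\rho)}$. Since $\tilde u$ is harmonic in $D^\rho$ and $p-\tilde p\in H_0^1(D^\rho)$,
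\[
\ell_\pm(u)=\int_\Omega\nabla\tilde u\cdot\overline{\nabla p}\,dx=\int_\Omega\nabla\tilde u\cdot\overline{\nabla\tilde p}\,dx .
\]
Together with \eqref{decay} this proves (iii).
\end{proof}

A nonzero entire function of exponential type cannot decay exponentially at both ends of the real axis \cite{Ko}. We need a local form of this classical fact.

\begin{lemma}\label{PL}
Given $\alpha,\beta>0$, there is $\theta_0>0$ with the following property. Let $R>0$ and let $f$ be holomorphic near the closed unit disc. If $|f|\le e^{\beta R}$ in the disc and $|f(x)|\le e^{-\alpha R|x|}$ for $-1\le x\le1$, then $|f(0)|\le e^{-\theta_0R}$.
\end{lemma}

\begin{proof}
For $\zeta=x+iy$ in the upper half disc, consider the bounded harmonic functions
\[
h_1=\frac2\pi\Bigl(y\log|\zeta|+x\bigl(\arg\zeta-\tfrac\pi2\bigr)\Bigr),\qquad
h_2=\frac2\pi\arctan\frac{2y}{1-|\zeta|^2}.
\]
On the diameter, $h_1=-|x|$ and $h_2=0$. On the arc, $h_1\ge-1$ and $h_2=1$. By the maximum principle, $R^{-1}\log|f|\le\alpha h_1+(\alpha+\beta)h_2$. Note that $x(\arg\zeta-\pi/2)\le0$, and that $h_2\le2y$ for $|\zeta|\le1/2$. Treating the lower half disc in the same way, we get
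\[
R^{-1}\log|f(\zeta)|\le|y|\Bigl(\frac{2\alpha}\pi\log|\zeta|+2(\alpha+\beta)\Bigr),\qquad0<|\zeta|\le\tfrac12 .
\]
The right side is at most $-|y|$ on a circle $|\zeta|=r_0$, where $r_0$ depends only on $\alpha$ and $\beta$. The mean value inequality on this circle gives the claim with $\theta_0=2r_0/\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume $\|Gg\|=\|\psi\|=1$. Define $N$, $M$, $w$ by
\[
e^N=\max(1,\|g\|),\qquad e^{-M}=\|G^*\psi\|,\qquad w=M-N .
\]
Since $\|g\|\ge\|G\|^{-1}$, we have $e^{-w}\le C\|g\|\,\|G^*\psi\|$. So it suffices to prove $|(JGg,\psi)|\le Ce^{-\theta w}$. This is trivial for $w\le1$, and we assume $1\le w\le M$. Then Lemma~\ref{three} applies. With $v=v_g$,
\[
(JGg,\psi)=\ell_+(v)-\ell_-(v),\qquad|\ell_+(v)+\ell_-(v)|=|(g,G^*\psi)|\le e^{-w}.
\]
Let $\ell_*$ be the functional belonging to the inclusion $D_*$ of (G2). It is enough to show that
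\begin{equation}\label{goal}
|\ell_*(v)|\le Ce^{-cw}.
\end{equation}

\smallskip\noindent{\it Step 1. The flow.}
Put $\kappa(x)=|x-b|^2-|x-a|^2$, an affine function, and $\cX=X\cdot\nabla+\frac{n-2}2\kappa$. From \eqref{X} one computes $\partial_jX_k+\partial_kX_j=2\kappa\delta_{jk}$ and $\Delta X=(2-n)\nabla\kappa$. Hence
\begin{equation}\label{comm}
\Delta\cX=(\cX+2\kappa)\Delta .
\end{equation}
Let $\Phi_t$ be the flow of $X$, which is defined near $\overline\Omega$ for small $|t|$. For a harmonic function $u$ put
\[
u_t(x)=\exp\Bigl(\frac{n-2}2\int_0^t\kappa(\Phi_s(x))\,ds\Bigr)\,u(\Phi_t(x)).
\]
This function is real analytic in $(t,x)$ and satisfies $\partial_tu_t=\cX u_t$. By \eqref{comm}, $\Delta u_t$ solves a homogeneous transport equation with zero initial value. So $u_t$ is harmonic at the points whose trajectories up to time $t$ stay in the domain of $u$.

If $u$ is harmonic in $D^\rho$, so is every $\cX^ku$. Caccioppoli's inequality on $k$ nested sets, with gaps $\rho/k$, gives
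\begin{equation}\label{taylor}
\|\cX^ku\|_{H^1(D)}\le(C_0k/\rho)^k\|u\|_{H^1(D^\rho)} .
\end{equation}

Let $\Theta_r(x)=x_0+(1-r)(x-x_0)$. The transversality in (G1) and (G2) implies that, for small $t>0$ and $r>0$,
\begin{equation}\label{inward}
\Phi_{-t}(D_+^{ct})\subset D_+,\qquad\Phi_t(D_-^{ct})\subset D_-,\qquad\Theta_r(D_*^{cr})\subset D_* .
\end{equation}
Fix $L\ge4eC_0$ such that $|\Phi_t(x)-x|\le L|t|/4$ and $|\Theta_r(x)-x|\le Lr/4$ for $x\in\overline\Omega$ and small $|t|$, $r$. Set
\[
t_0=\delta w/M,\qquad\rho=Lt_0,\qquad r=\eta t_0 .
\]
The numbers $0<\delta\le1/2$ and $0<\eta\le1$ will be fixed below. We take $\delta$ so small that $3L\delta\le\rho_0$ and the preceding statements hold for $|t|,r\le\delta$. The constants in \eqref{u}--\eqref{sum} do not depend on $\delta$ or $\eta$.

\smallskip\noindent{\it Step 2. Removing the constants.}
The norm $\|Gg\|$ does not control the means of $v$ on $D_\pm$, and $\cX$ does not annihilate constants. For this reason we apply the flow to
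\[
u=v-v\circ\Theta_r ,
\]
which is harmonic in $\{d>\rho/4\}$. Since $u(x)=\int_0^r(x-x_0)\cdot(\nabla v)(\Theta_{r'}(x))\,dr'$, Lemma~\ref{three}(i) gives
\begin{equation}\label{u}
\|u\|_{H^1(D^s)}\le C\|\nabla v\|_{L^2(D^{s+Lr})}\le Ce^{C_1M(s+r)},\qquad0\le s\le\rho .
\end{equation}
By \eqref{inward}, the gradient of $v\circ\Theta_r$ has norm at most $C$ in $L^2(D_*^{cr})$. So Lemma~\ref{three}(iii) gives
\begin{equation}\label{rest}
|\ell_*(v\circ\Theta_r)|\le Ce^{-cMr}.
\end{equation}

\smallskip\noindent{\it Step 3. Decay in both directions of the flow.}
The functions $f_\pm(t)=\ell_\pm(u_t)$ are real analytic on $[-t_0,t_0]$, with Taylor coefficients $\ell_\pm(\cX^ku)/k!$ at $0$. By \eqref{taylor}, \eqref{u} and the choice of $L$, they extend holomorphically to $|t|<2t_0$, and there
\begin{equation}\label{disc}
|f_\pm(t)|\le Ce^{CMt_0}.
\end{equation}
By \eqref{inward}, for $0<t\le t_0$ the norms $\|u_{-t}\|_{H^1(D_+^{ct})}$ and $\|u_t\|_{H^1(D_-^{ct})}$ are at most $C\|u\|_{H^1(D)}$. Lemma~\ref{three}(iii) and \eqref{u} now give
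\begin{equation}\label{half}
|f_+(-t)|+|f_-(t)|\le Ce^{C_1Mr}e^{-cMt},\qquad0\le t\le t_0 .
\end{equation}

For real $|t|\le t_0$, the function $u_t$ is harmonic in $\{d>\rho/2\}$. Both $\Phi_t$ and $\Theta_r\circ\Phi_t$ map $\{\rho<d<2\rho\}$ into $\{d<3\rho\}$. By Lemma~\ref{three}(ii) and \eqref{collar},
\begin{equation}\label{sum}
|f_+(t)+f_-(t)|\le Ce^{-M+CM\rho}e^N=Ce^{-w+CL\delta w}.
\end{equation}
Fix $\delta$ so that $CL\delta\le1/2$ in this exponent. Since $M|t|\le w/2$, the right side is then at most $Ce^{-w/2}\le Ce^{-M|t|}$. Thus the decay of $f_-$ for $t>0$ is inherited by $f_+$, and
\[
|f_+(t)|\le Ce^{C_1Mr}e^{-cM|t|},\qquad-t_0\le t\le t_0 .
\]

In view of \eqref{disc}, Lemma~\ref{PL} applies to $C^{-1}e^{-C_1Mr}f_+(t_0\zeta)$ with $R=Mt_0=\delta w$, and with $\alpha,\beta$ independent of $\eta$. Hence
\[
|\ell_+(u)|\le Ce^{(C_1\eta-\theta_0)\delta w}.
\]
Fix $\eta$ with $C_1\eta\le\theta_0/2$. Then $|\ell_+(u)|\le Ce^{-cw}$, and the same holds for $\ell_-(u)$ by \eqref{sum} at $t=0$. Finally, $v=u+v\circ\Theta_r$ and $Mr=\eta\delta w$, so \eqref{rest} gives \eqref{goal}.
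\end{proof}

\noindent{\bf Remark 2.1.}
The operator $\cX$ plays the role of the separating polynomial in Kallin's lemma on polynomial convexity \cite{Ka}. The argument needs a conformal vector field with a source in one inclusion and a sink in the other. Such a field has at most one source and one sink, which is why we treat only two inclusions.

\section{A range identity with an indefinite middle operator}

In this section we pass from \eqref{interp} to an estimate of an absolute value. We use the method of quadratic estimates, as in \cite{AMN}.

\begin{proposition}\label{abstract}
Let $G:\mathcal K\to\cH$ be a bounded injective operator with dense range between separable Hilbert spaces. Let $J$ be a self-adjoint unitary operator on $\cH$ satisfying \eqref{interp}. Let $T$ be bounded and self-adjoint on $\cH$, and assume that
\begin{equation}\label{hyp}
\re(JT)\ge cI\ \text{ for some }c>0,\qquad JT-TJ\ \text{ is Hilbert--Schmidt}.
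\end{equation}
Then $B=G^*TG$ satisfies $C^{-1}\|Gg\|^2\le(|B|g,g)\le C\|Gg\|^2$ for all $g\in\mathcal K$.
\end{proposition}

\begin{proof}
{\it Step 1. Normalization.}
By \eqref{hyp}, $T$ is invertible, and $T^{-1}$ also satisfies \eqref{hyp}. The operator $Q=\re(JT^{-1})$ is positive and invertible, and it commutes with $J$. Replace $G$ by $Q^{-1/2}G$ and $T$ by $Q^{1/2}TQ^{1/2}$. This leaves $B$ unchanged, and affects only the constants in the hypotheses and the conclusion. We now have $\re(JT^{-1})=I$, and therefore
\[
T^{-1}=J+K,\qquad K=\tfrac12(T^{-1}-JT^{-1}J)\ \text{ Hilbert--Schmidt}.
\]
By polar decomposition we may also assume that $\mathcal K=\cH$ and that $G=A$ is positive and injective.

Let $E_j$, $j\in\mathbb Z$, be the spectral projection of $A$ for $(2^{-j-1},2^{-j}]$. From \eqref{interp} and $J=J^*$ we get
\begin{equation}\label{band}
\|E_kJE_j\|\le C2^{-\theta|j-k|}.
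\end{equation}
Hence $W=\sum_{|j-k|\le m}E_kJE_j$ converges to $J$ in norm as $m\to\infty$. Fix $m$ with $\|W-J\|(1+\|K\|)\le1/2$. Then, both for $S=J$ and for $S=J+K$,
\[
\re(Sy,Wy)\ge\tfrac12\|y\|^2,\qquad\|AWy\|\le C\|Ay\|\qquad(y\in\cH).
\]

\smallskip\noindent{\it Step 2. Resolvent bounds.}
Let $t\ne0$ be real and $(A^2+itS)y=\phi$. Pairing with $y$ gives $\|Ay\|^2=\re(\phi,y)$. Pairing with $Wy$ then gives
\[
\tfrac12|t|\,\|y\|^2\le|(\phi,Wy)|+|(Ay,AWy)|\le C\|\phi\|\,\|y\|.
\]
Thus $A^2+itS$ and its adjoint are bounded below. For $t>0$ put
\[
R_t=(A^2+itT^{-1})^{-1},\qquad R^0_t=(A^2+itJ)^{-1},\qquad\Psi_t=t^{1/2}AR_t^0 .
\]
The two relations above show that
\begin{equation}\label{res}
\|R_t\|\le C/t,\qquad\|\Psi_t\|\le C,\qquad\|AR^0_tA\|\le1 .
\end{equation}

\smallskip\noindent{\it Step 3. The quadratic estimate.}
Write $\tau_j=2^jt^{1/2}$. By \eqref{res}, $\|\Psi_tE_j\|\le C\min(1,\tau_j)$. The identity
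\[
\Psi_tJ=-it^{-1/2}(I-AR_t^0A)A
\]
gives $\|\Psi_tJE_k\|\le C\min(1,\tau_k^{-1})\le C\tau_k^{-\theta/2}$. We insert this and \eqref{band} in $\Psi_tE_j=\sum_k(\Psi_tJE_k)(E_kJE_j)$ and get $\|\Psi_tE_j\|\le C\tau_j^{-\theta/2}$. Altogether,
\[
\|\Psi_tE_j\|\le Ca_j(t),\qquad a_j(t)=\min(\tau_j,\tau_j^{-1})^{\theta/2}.
\]
Both $\sum_ja_j(t)$ and $\int_0^\infty a_j(t)\,dt/t$ are uniformly bounded. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\|\Psi_t\phi\|^2\frac{dt}t\le C\sum_j\|E_j\phi\|^2=C\|\phi\|^2 .
\]
Summing over an orthonormal basis, we also get $\int_0^\infty\|\Psi_tK\|_{HS}^2\,dt/t\le C\|K\|_{HS}^2$. Since $R_t=R_t^0(I-itKR_t)$ and $t\|R_t\|\le C$, it follows that
\begin{equation}\label{quad}
\int_0^\infty\|AR_t\phi\|^2dt=\int_0^\infty\|\Psi_t\phi-it\Psi_tKR_t\phi\|^2\frac{dt}t\le C\|\phi\|^2 .
\end{equation}

\smallskip\noindent{\it Step 4. Conclusion.}
From $(A^2+itT^{-1})TA=A(B+it)$ we get $AR_tA=B(B+it)^{-1}$. The spectral theorem and \eqref{quad} give the upper bound:
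\[
(|B|g,g)=\frac2\pi\int_0^\infty\|B(B+it)^{-1}g\|^2dt\le C\|Ag\|^2 .
\]
Consequently, for every $g'$,
\[
|(TAg,Ag')|=|(Bg,g')|\le C(|B|g,g)^{1/2}\|Ag'\|.
\]
Since $A$ has dense range and $T$ is invertible, this is the lower bound.
\end{proof}

\section{Proof of theorems}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^n$ onto $\nabla H^1(\Omega)$. We extend functions on $D$ by zero, and write $\Pi_D\phi=(\Pi\phi)|_D$ for $\phi\in L^2(D)^n$.

If $\phi$ is supported in $D_\mp$, then $\Pi\phi$ is harmonic in $\Omega\setminus\overline{D_\mp}$. So $\Pi_D$ is bounded from $L^2(D_\mp)^n$ to $L^\infty(D_\pm)^n$, and these two blocks of $\Pi_D$ are Hilbert--Schmidt. In other words,
\begin{equation}\label{HS}
J\Pi_D-\Pi_DJ\ \text{ is Hilbert--Schmidt on }L^2(D)^n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $q=\gamma-I$. The operator $I+\Pi_Dq$ is invertible on $L^2(D)^n$. Indeed, $y+\Pi_Dqy=\phi$ is equivalent to
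\[
y=\phi+\nabla h|_D,\qquad\Pi\gamma\nabla h=-\Pi q\phi,\qquad h\in H^1(\Omega),
\]
and $\nabla h$ exists and is unique by the Lax--Milgram theorem.

Let $u$ solve \eqref{eq} and let $v=v_g$. The weak formulations say that $\Pi\gamma\nabla u=\nabla v$, that is, $\nabla u+\Pi q\nabla u=\nabla v$. Hence
\[
((\Lambda_I-\Lambda_\gamma)g,g)=\int_\Omega\nabla(v-u)\cdot\overline{\nabla v}\,dx=\int_Dq\nabla u\cdot\overline{\nabla v}\,dx .
\]
Thus $F=G^*TG$, where $T$ is the compression to $\cH$ of $\re\{q(I+\Pi_Dq)^{-1}\}$. The operator $J$ commutes with $q$ and with the orthogonal projection onto $\cH$. By \eqref{HS}, $JT-TJ$ is Hilbert--Schmidt.

For the first condition in \eqref{hyp} we use the inequalities
\begin{equation}\label{ike}
\int_D(I-\sigma^{-1})\nabla v\cdot\overline{\nabla v}\,dx\le(Fg,g)\le
\int_D(\sigma+\omega^2\epsilon\sigma^{-1}\epsilon-I)\nabla v\cdot\overline{\nabla v}\,dx .
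\end{equation}
For the Dirichlet-to-Neumann map they are due to Ikehata \cite[Proposition 2.1]{I}. We verify them in the present setting, with inner products in $L^2(\Omega)^n$. The number $P=\re(\Lambda_\gamma g,g)$ equals both $\re(\nabla v,\nabla u)$ and $(\sigma\nabla u,\nabla u)$. Therefore
\[
P=2\re(\nabla v,\nabla u)-(\sigma\nabla u,\nabla u)\le(\sigma^{-1}\nabla v,\nabla v)
\]
and
\[
2\|\nabla v\|^2=2\re(\nabla u,\gamma^*\nabla v)\le P+(\gamma\sigma^{-1}\gamma^*\nabla v,\nabla v).
\]
Since $(Fg,g)=\|\nabla v\|^2-P$ and $\gamma\sigma^{-1}\gamma^*=\sigma+\omega^2\epsilon\sigma^{-1}\epsilon$, we obtain \eqref{ike}.

As $G$ has dense range, the bounds \eqref{ike} hold for $(T\phi,\phi)$, with any $\phi\in\cH$ in place of $\nabla v$. Let $\phi_\pm=\frac12(I\pm J)\phi$. By \eqref{jump},
\[
\re(JT\phi,\phi)=(T\phi_+,\phi_+)-(T\phi_-,\phi_-)\ge\frac{c_0}{1+c_0}\|\phi\|^2 .
\]
Propositions \ref{key} and \ref{abstract} now give \eqref{main}.
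\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{main}, $F$ is injective. We have
\[
\mathcal I(z)=\sup_{g\ne0}\frac{|(g,\varphi_z)|^2}{(|F|g,g)},
\]
and by \eqref{main} this is comparable to
\[
\mathcal J(z)=\sup_{g\ne0}\frac{|\xi\cdot\nabla v_g(z)|^2}{\|Gg\|^2}.
\]
The rest is the usual argument of the definite case \cite{B}.

Let $z\notin D$ and suppose $\mathcal J(z)<\infty$. By the Riesz representation theorem, $\varphi_z=G^*\psi$ for some $\psi\in\cH$. The function $p$ in \eqref{p} then has the same Cauchy data on $\partial\Omega$ as $P_z$. So $p=P_z$ in $(\Omega\setminus\overline D)\setminus\{z\}$. This is impossible, because $p\in H^1(\Omega)$ while $|\nabla P_z(x)|\ge c|x-z|^{-n}$ near $z$.

Let $z\in D$ and $s=\dist(z,\partial D)$. The mean value property gives $\mathcal J(z)\le Cs^{-n}$. By density, $\mathcal J(z)\ge|\xi\cdot\nabla h(z)|^2/\|\nabla h\|^2$ for every nonzero $\nabla h\in\cH$. If $s\ge\rho_0$, take $h=\xi\cdot x$. If $s<\rho_0$, choose $y$ with $\dist(y,D)=s$ and $|y-z|=2s$, and take $h=\xi'\cdot\nabla|x-y|^{2-n}$. The Hessian of $|x|^{2-n}$ is invertible and homogeneous of degree $-n$. So the unit vector $\xi'$ can be chosen with $|\xi\cdot\nabla h(z)|\ge cs^{-n}$, while $\|\nabla h\|^2\le Cs^{-n}$. In both cases $\mathcal J(z)\ge cs^{-n}$.
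\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\psi=\nabla h\in\cH$, where $h$ has mean zero on each $D_\pm$, and let $\nabla p=\Pi\psi$. Then $p$ is harmonic in $D$, so the self-adjoint operator $\Pi_D$ leaves $\cH$ invariant. We claim that
\begin{equation}\label{gap}
cI\le\Pi_D\le(1-c)I\qquad\text{on }\cH .
\end{equation}
Note that $(\Pi_D\psi,\psi)=\|\nabla p\|_{L^2(\Omega)}^2$. Inserting an extension of $h$ in \eqref{p} gives $\|\psi\|\le C\|\nabla p\|_{L^2(\Omega)}$, which is the lower bound. By Dirichlet's principle and extension, $\|\nabla p\|_{L^2(D)}\le C\|\nabla p\|_{L^2(\Omega\setminus D)}$. Hence
\[
\|\nabla p\|^2_{L^2(\Omega)}\le\|\psi\|\,\|\nabla p\|_{L^2(D)}\le(1-c)^{1/2}\|\psi\|\,\|\nabla p\|_{L^2(\Omega)},
\]
which is the upper bound.

For $k>1$ let $\gamma_k$ equal $kI$ in $D_+$, $k^{-1}I$ in $D_-$ and $I$ elsewhere. Let $\chi_\pm$ be the characteristic function of $D_\pm$. The factorization in the proof of Theorem~\ref{T1} becomes
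\[
\Lambda_I-\Lambda_{\gamma_k}=G^*S_k^{-1}G,\qquad
S_k=\Pi_D+\frac1{k-1}\chi_+-\frac k{k-1}\chi_-\quad\text{on }\cH .
\]
As $k\to\infty$, $S_k$ converges in norm to $S=\Pi_D-\chi_-$. By \eqref{gap},
\[
\re(JS\phi,\phi)=(\Pi_D\phi_+,\phi_+)+((I-\Pi_D)\phi_-,\phi_-)\ge c\|\phi\|^2 .
\]
So $S$ is invertible, and by \eqref{HS} the operator $T=S^{-1}$ satisfies \eqref{hyp}. It is known that $\Lambda_{\gamma_k}\to\Lambda_\infty$ in the operator norm of $L^2_\diamond$ \cite{CDGH}. Thus $\Lambda_I-\Lambda_\infty=G^*TG$, and Propositions \ref{key} and \ref{abstract} give \eqref{main}. The proof of Theorem~\ref{T2} uses only \eqref{main}, so it applies here as well.
\end{proof}

\end{document}
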